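\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable sets and the fiber orders of compact convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Avil\'es and Kalenda on
fiber orders, powers and product decompositions of the nonseparable
Hilbert ball and of spaces of probability measures. The main step
identifies the fiber order on measures with a stochastic order, by
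one separation argument in $\mathbb{R}^n$.
\end{abstract}

\maketitle

\section{Introduction and main results}

How much of a compact convex set is remembered by its topology? In
the metrizable case, Keller's theorem says that only the dimension
survives. Avil\'es and Kalenda \cite{AK} showed that much more
survives in uncountable weight. Our purpose is to prove their main
results, in full, by a simpler argument.

Throughout, $\kappa$ is an uncountable cardinal, $\tau$ is an
uncountable regular cardinal, $n,m\geq1$ are integers, and $\approx$
denotes homeomorphism. We write $P(K)$ for the Radon probabilities on
a compact Hausdorff space $K$, with the weak$^*$ topology. The spaces
under study are the following.
\begin{itemize}
\item $B(\kappa)$, the unit ball of $\ell_2(\kappa)$ with its weak
topology.
\item $P(\sigma_n(\kappa))$, where $\sigma_n(\kappa)\subset
\{0,1\}^\kappa$ consists of the subsets of $\kappa$ with at most $n$
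elements.
\item $P(A(\kappa)^n)$, where $A(\kappa)=\sigma_1(\kappa)$ is the
one-point compactification of the discrete space $\kappa$.
\item $P([0,\tau]^n)$, where $[0,\tau]$ has the order topology.
\end{itemize}
They are told apart by the following invariant.

\begin{defn}[\cite{AK}]
Let $g:K\To L$ be a continuous surjection of compact spaces. For
$s,t\in g^{-1}(x)$, write $s\leq t$ if $g^{-1}(g(U))$ is a
neighborhood of $t$ whenever $U$ is a neighborhood of $s$. This
preordered fiber is denoted by $\FF_x(g)$. Identifying $s$ and $t$
when $s\leq t\leq s$ gives the \emph{fiber order} $\OO_x(g)$.
\end{defn}

For a point $x$ of a nonmetrizable compact space $X$, the symbol
$\OO_x(X)$ refers to the fiber order, over the image of $x$, of a
typical surjection between metrizable quotients of $X$. With
quotients of weight less than $\tau$ one gets $\OO^\tau_x(X)$. The
precise meaning is given in Section~\ref{spectral}.

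For a finite ordered set $Q$, let $\Delta(Q)$ be the set of
probabilities on $Q$ with the \emph{stochastic order}: $u\leq v$ if
$u(E)\leq v(E)$ for every up-set (upwards closed set) $E\subset Q$.
Let $C_k$ be the chain $\{0,\dots,k\}$, and let $2^k=(C_1)^k$ be the
power set of a $k$-element set. Listing the masses of the nontrivial
up-sets identifies $\Delta(C_k)$ with $\{t\in[0,1]^k:t_1\leq\dots\leq
t_k\}$, ordered coordinatewise.

The next four theorems are due to Avil\'es and Kalenda. They comprise
the classification announced in the introduction of \cite{AK} and
Theorems 1.2--1.8 there.

\begin{thm}\label{orders}
\begin{enumerate}
\item[(a)] If exactly $r$ coordinates of $x\in B(\kappa)^n$ have norm
less than $1$, then $\OO_x(B(\kappa)^n)\cong[0,1]^r$.
\item[(b)] If $K$ is a nonmetrizable scattered compact space and
$\mu=\sum_i r_i\delta_{x_i}\in P(K)$, with distinct $x_i$ and
$r_i>0$, then $\OO_\mu(P(K))\cong\prod_i\OO_{\delta_{x_i}}(P(K))$.
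\item[(c)] If $x\in\sigma_n(\kappa)$, then
$\OO_{\delta_x}(P(\sigma_n(\kappa)))\cong\Delta(C_{n-|x|})$.
\item[(d)] If $K$ is $A(\kappa)$ or $[0,\omega_1]$, and exactly $k$
coordinates of $x\in K^n$ are not $G_\delta$-points of $K$, then
$\OO_{\delta_x}(P(K^n))\cong\Delta(2^k)$. The same holds for
$\OO^\tau_{\delta_x}(P([0,\tau]^n))$, where $k$ counts the
coordinates equal to $\tau$.
\end{enumerate}
\end{thm}

\begin{thm}\label{classification}
Let $1\leq k,l\leq\omega$, and let $X,X'$ be among the spaces
$B(\kappa)$, $P(\sigma_n(\kappa))$, $P(A(\kappa)^n)$, $n\geq1$. If
$X^k\approx (X')^l$, then $k=l$, and either $X=X'$ or
$\{X,X'\}=\{B(\kappa),P(A(\kappa))\}$. Likewise,
$P([0,\tau]^n)^k\approx P([0,\tau]^m)^l$ forces $n=m$ and $k=l$.
\end{thm}

\begin{thm}\label{roots}
Let $X$ be $B(\kappa)$, $P(\sigma_n(\kappa))$, $P(A(\kappa)^n)$ or
$P([0,\tau]^n)$. If $X^k\approx L^m$ with $k$ finite, then $m$
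divides $k$.
\end{thm}

\begin{thm}\label{products}
Suppose that $X^n\approx L_1\times\dots\times L_m$. Then $m\leq n$ in
each of the following cases: $X$ is $B(\kappa)$ or $P(A(\kappa))$ and
no $L_j$ is metrizable; $X=P([0,\tau])$ and every $L_j$ has weight at
least $\tau$.
\end{thm}

The exception in Theorem~\ref{classification} is a real one, since
$B(\kappa)\approx P(A(\kappa))$ by the recent paper \cite{Av26}. For
the ball, Theorem~\ref{products} was strengthened in \cite{AvProd} by
a different method. For measures on general scattered spaces we know
of no proof other than the original one, on which the later paper
\cite{AvNum} also relies.

The hard part of \cite{AK} is the analysis of the induced map $P(g)$
in its Sections 5 and 6. There the image of a basic neighborhood is
computed by a max-flow min-cut argument due to Haydon. A long
perturbation argument then gives the product formula behind
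Theorem~\ref{orders}(b), and a further argument handles the fibers
over Dirac measures. We replace all three steps by one statement.
Call a subset of $K$ \emph{stable} if it is the interior of a union
of fibers of $g$. Theorem~\ref{stochastic} says that, for scattered
$K$ and for $\nu,\nu'$ in the same fiber of $P(g)$,
$$\nu\leq\nu'\quad\Longleftrightarrow\quad \nu(G)\leq\nu'(G)
\text{ for every stable }G.$$
This condition can be tested one fiber of $g$ at a time, and that is
the product formula. In the examples, the stable sets are read off
from an obvious rank function. There is also a saving on the
order-theoretic side. One lemma treats all the sets $\Delta(Q)$ at
once, and one additive invariant gives Theorems~\ref{classification}
and~\ref{roots}, without Hashimoto's refinement theorem \cite{Ha}.

The overall strategy, including the choice of quotients, is that of
\cite{AK}, and Section~\ref{spectral} is Shchepin's spectral method
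\cite{Sh}. The separation argument is in the spirit of Strassen
\cite{St}. Central elements of ordered sets are classical \cite{Bi}.
The way we recognize Dirac measures in Lemma~\ref{simplex}(b) is the
``linear successor'' argument of Avil\'es \cite{AvNum}. We use no
result of these works without proof.

\section{Spectral theory}\label{spectral}

The Hausdorff quotients of a compact space $X$ are ordered by letting
$Y\leq Y'$ when $X\To Y$ factors through $X\To Y'$. The supremum of a
family of quotients is the image of $X$ in their product. Let
$\mathcal{Q}_\tau(X)$ be the set of quotients of weight less than
$\tau$. It contains the supremum of any fewer than $\tau$ of its
members.

\begin{defn}
A \emph{$\tau$-spectrum} of $X$ is a cofinal subset of
$\mathcal{Q}_\tau(X)$ which contains the supremum of each of its
increasing sequences. Its \emph{surjections} are the natural maps
$p:Y'\To Y$ between members $Y<Y'$. The \emph{$\tau$-typical
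surjection} of $X$ has a given property if all the surjections of
some $\tau$-spectrum have it.
\end{defn}

Thus $\OO_x^\tau(X)\cong O$ means that $\OO_y(p)\cong O$ for the
$\tau$-typical $p:Y'\To Y$, where $y$ is the image of $x$ in $Y$.
Theorem~\ref{orders}(b) is read in the same way. We omit $\tau$ when
it is $\omega_1$.

\begin{lem}\label{spectra}
\begin{enumerate}
\item[(a)] Two $\tau$-spectra of $X$ intersect in a $\tau$-spectrum.
\item[(b)] A family $\mathcal{S}\subset\mathcal{Q}_\tau(X)$ is
cofinal if it separates the points of $X$ and any fewer than $\tau$
of its members have an upper bound in $\mathcal S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Above any given quotient, choose an increasing sequence whose
terms lie alternately in the two spectra. Its supremum lies in both.

(b) The continuous functions that factor through a member of
$\mathcal S$ form a closed unital subalgebra of $C(X)$ which
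separates points. By the Stone--Weierstrass theorem it is all of
$C(X)$. A member of $\mathcal{Q}_\tau(X)$ is determined by fewer than
$\tau$ functions, so it lies below a member of $\mathcal S$.
\end{proof}

If $Y$ runs through a $\tau$-spectrum of $X$, then the quotients
$Y^k$ (for fixed $k\leq\omega$) and $P(Y)$ run through $\tau$-spectra
of $X^k$ and $P(X)$. Similarly, $\tau$-spectra of $X_1,\dots,X_m$
give a $\tau$-spectrum of their product, with members
$Y_1\times\dots\times Y_m$. Indeed, cofinality follows from (b); for
$P$, note that two measures differ on some continuous function, and
this function factors through some $Y$. All three operations commute
with suprema of increasing sequences $(Y_j)$; for $P$, this is
because the functions factoring through some $Y_j$ are dense in
$C(\sup_jY_j)$. Also, the members of a spectrum above a fixed one
form a spectrum.

By (a), if two spaces of weight at least $\tau$ are homeomorphic,
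then any $\tau$-spectrum of the first and any $\tau$-spectrum of the
second have a surjection in common, up to homeomorphisms of its
domain and range. We write $p\approx p'$ for this relation between
maps.

\begin{rem}
In \cite{AK}, spectra are asked to contain the suprema of all their
subfamilies of size less than $\tau$. We use increasing sequences
because $P$ does not commute with finite suprema: marginals do not
determine a measure. The surjections we analyze are those analyzed in
\cite{AK}, and the statements of
Theorems~\ref{classification}--\ref{products} do not involve spectra.
\end{rem}

\section{Decomposition into products}

Products of preordered sets are ordered coordinatewise.

\begin{prop}[\cite{AK}]\label{prod}
If $g=\prod_ig_i$ is a product of continuous surjections, then
$\FF_x(g)=\prod_i\FF_{x_i}(g_i)$, and so
$\OO_x(g)\cong\prod_i\OO_{x_i}(g_i)$.
\end{prop}

\begin{proof}
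It suffices to test the definition on basic neighborhoods
$U=\prod_iU_i$. For these, $g^{-1}(g(U))=\prod_ig_i^{-1}(g_i(U_i))$,
and all but finitely many factors are whole spaces.
\end{proof}

Let $O$ be a \emph{bounded} ordered set, that is, one with a least
element $0$ and a greatest element $1$. Put $\dn a=\{u:u\leq a\}$ and
$\up a=\{u:u\geq a\}$. An element $a$ is \emph{central} if there is
$b\in O$ such that $(u,v)\mapsto u\vee v$ is defined on all of $\dn
a\times\dn b$ and is an isomorphism of this product onto $O$. Both
$0$ and $1$ are central. Joins in a product are taken coordinatewise,
so
\begin{equation}\label{center}
a\in\textstyle\prod_iO_i\text{ is central if and only if each }a_i
\text{ is central in }O_i.
\end{equation}

\begin{lem}\label{simplex}
Let $Q,Q'$ be finite bounded ordered sets.
\begin{enumerate}
\item[(a)] The only central elements of $\Delta(Q)$ are $\delta_0$
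and $\delta_1$.
\item[(b)] If $\Delta(Q)\cong\Delta(Q')$, then $Q\cong Q'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Assume $|Q|>1$, and let $a,b$ be as in the definition. Write
$t=\frac12(\delta_0+\delta_1)$ as $u\vee v$ with $u\leq a$ and $v\leq
b$. Since $u,v\leq t$, each has mass at least $\frac12$ at $0$. Hence
$u+v-\delta_0$ is a probability. It lies above $u$ and $v$, so above
$t$, and therefore $u\{1\}+v\{1\}\geq\frac12$. Suppose that
$u\{1\}\geq\frac14$. Then $z=\frac34\delta_0+\frac14b$ satisfies
$z\leq u\leq a$ and $z\leq b$. The pairs $(z,\delta_0)$ and
$(\delta_0,z)$ have the same join, so $z=\delta_0$. Thus $b=\delta_0$
and $a=\delta_1$. Symmetrically, $v\{1\}\geq\frac14$ gives
$a=\delta_0$.

(b) Call $t\neq\delta_0$ \emph{linear} if $\dn t$ is a chain. Suppose
that $t$ lies on the segment from $\delta_0$ to $\delta_q$, where $q$
is minimal in $Q\setminus\{0\}$. Then so does everything below $t$,
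because $Q\setminus\{0,q\}$ is an up-set, and $t$ is linear. If $t$
lies on no such segment, it charges either two minimal elements of
$Q\setminus\{0\}$ or a nonminimal one. In both cases there are
nonzero $q,q'$ with $q'\not\leq q$ such that $t$ charges $\up q$ and
$\up q'$. For small $\eps>0$, the measures
$$(1-2\eps)\delta_0+2\eps\delta_q\quad\text{and}\quad
(1-\eps)\delta_0+\eps\delta_{q'}$$
lie below $t$. They are incomparable, as the up-sets
$Q\setminus\{0\}$ and $\up q'$ show.

So the maximal linear elements are exactly the $\delta_q$ with $q$
minimal in $Q\setminus\{0\}$. As $\up\delta_q=\Delta(\up q)$, we can
repeat the procedure above each of them, and we eventually reach
every Dirac measure. The Dirac measures are thus singled out by the
order alone, and they form a copy of $Q$.
\end{proof}

Let $Q$ be finite and bounded with $|Q|>1$. Let
$d_Q(O)\in\{0,1,\dots,\infty\}$ be the number of central $a\in O$
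with $\dn a\cong\Delta(Q)$. If $O$ is a product, such an $a$ has
exactly one nonzero coordinate, by \eqref{center} applied to $\dn
a=\prod_i\dn a_i$ and Lemma~\ref{simplex}(a). Hence $d_Q(\prod_i
O_i)=\sum_id_Q(O_i)$. By the same lemma, $d_Q(\Delta(Q'))$ is $1$ if
$Q'\cong Q$, and $0$ otherwise. For a surjection $p$ with bounded
fiber orders, put $d_Q(p)=\sup_yd_Q(\OO_y(p))$.
Proposition~\ref{prod} gives
\begin{equation}\label{additive}
d_Q\Big(\prod_ip_i\Big)=\sum_id_Q(p_i).
\end{equation}

\begin{defn}
A surjection $p$ has \emph{type} $Q$ if each of its fiber orders is
isomorphic to a product of sets $\Delta(R)$, with $R$ bounded, in
which at most one $R$ is $Q$ and the others have fewer elements than
$Q$, and if $Q$ does occur for some fiber.
\end{defn}

In that case $d_Q(p)=1$, while $d_R(p)=0$ if $|R|\geq|Q|$ and
$R\not\cong Q$. A \emph{bottom point} of a preordered set is a point
$z$ such that $z\leq y$ and $y\not\leq z$ for all $y\neq z$. A
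product has a bottom point exactly when each factor has one.

\begin{thm}\label{abstract}
Let $X,X'$ be compact spaces of weight at least $\tau$ whose
$\tau$-typical surjections have types $Q,Q'$.
\begin{enumerate}
\item[(a)] If $X^k\approx(X')^l$ with $1\leq k,l\leq\omega$, then
$Q\cong Q'$ and $k=l$.
\item[(b)] If $X^k\approx L^m$ with $k$ finite, then $m$ divides $k$.
\item[(c)] Suppose that $Q=C_1$ and that every fiber of the
$\tau$-typical surjection of $X$ has a bottom point. If $X^n\approx
L_1\times\dots\times L_m$, where each $L_j$ has weight at least
$\tau$, then $m\leq n$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Section~\ref{spectral} gives $p^k\approx(p')^l$ with $p,p'$ of
types $Q,Q'$. We may assume $|Q|\geq|Q'|$. By \eqref{additive}, $k$
is the sum of $l$ copies of $d_Q(p')$. So $d_Q(p')\neq0$, which
forces $Q'\cong Q$, $d_Q(p')=1$ and $k=l$.

(b) We get $p^k\approx\pi^m$ with $p$ of type $Q$. The fiber orders
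of $\pi$ are factors of bounded ordered sets, so they are bounded.
Then $k=m\,d_Q(\pi)$ by \eqref{additive}.

(c) We get $p^n\approx\pi_1\times\dots\times\pi_m$, with $p$ as in
the hypothesis. Since no $L_j$ belongs to $\mathcal Q_\tau(L_j)$,
cofinality lets us take the domain so large that no $\pi_j$ is
injective. Choose $w_j$ with $|\FF_{w_j}(\pi_j)|>1$. The product of
these fibers is isomorphic to a fiber of $p^n$, so each of them has a
bottom point. Hence $|\OO_{w_j}(\pi_j)|>1$ for all $j$, and
$\prod_j\OO_{w_j}(\pi_j)$ has at least $2^m$ central elements. But
the fiber orders of $p$ are singletons or copies of $\Delta(C_1)$, so
those of $p^n$ have at most $2^n$ central elements.
\end{proof}

\section{Stable sets and the ball of the Hilbert space}\label{ball}

Let $g:K\To L$ be a continuous surjection. Recall that the stable
sets are the sets $\operatorname{int}g^{-1}(T)$ with $T\subset L$.
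They are closed under finite intersections and include the preimages
of open sets. The smallest stable set containing an open set $U$ is
$$U^*=\operatorname{int}g^{-1}(g(U)).$$
Consequently, for $s,t$ in the same fiber,
\begin{equation}\label{points}
s\leq t\quad\Longleftrightarrow\quad
\text{every stable set containing $s$ contains $t$.}
\end{equation}

\begin{defn}
A \emph{rank} for $g$ is a map $\rho$ from $K$ to an ordered set $Q$
with the following properties.
\begin{enumerate}
\item[(R1)] For each $q\in Q$, the set $\{\rho\leq q\}$ is the
closure of a union of fibers. Equivalently, $\{\rho\not\leq q\}$ is
stable.
\item[(R2)] If $g(s)=g(t)$ and $\rho(s)\leq\rho(t)$, then $s\leq t$.
\end{enumerate}
\end{defn}

Taking $q=\rho(t)$ in (R1) and using \eqref{points}, we obtain the
converse of (R2). So $\OO_x(g)\cong\rho(g^{-1}(x))$. If $\rho$ is a
rank for $g$, then $\rho^n:K^n\To Q^n$ is a rank for $g^n$, where
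(R2) follows from Proposition~\ref{prod}. To check $s\leq t$ it is
enough to find a continuous map $h$ from a neighborhood of $t$ into
$K$ which preserves fibers and sends $t$ to $s$, since then
$h^{-1}(U)\subset g^{-1}(g(U))$ for all $U$.

Partition $\kappa$ into countably infinite blocks, and let $\mathcal
N$ be the family of nonempty countable unions of blocks. If
$N\subsetneq M$ belong to $\mathcal N$, then $N$ and $M\setminus N$
are infinite. By Lemma~\ref{spectra}(b), the balls $B(N)$,
$N\in\mathcal N$, form a spectrum of $B(\kappa)$ under the coordinate
projections. Its surjections are
$$p:B(M)\To B(N),\qquad p(x,u)=x
\qquad(x\in\ell_2(N),\ u\in\ell_2(M\setminus N)).$$

\begin{lem}\label{ballrank}
The map $\rho(x,u)=\|u\|\in[0,1]$ is a rank for $p$.
\end{lem}

\begin{proof}
The set $\{\rho\leq q\}$ is weakly closed and contains the whole
fiber over each $x'$ with $\|x'\|^2\geq1-q^2$. Let $(x,u)$ belong to
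this set. Take an orthonormal sequence $(e_j)$ in $\ell_2(N)$
orthogonal to $x$, and let $\theta^2=1-\|x\|^2-\|u\|^2$. The points
$(x+\theta e_j,u)$ lie in such fibers and converge weakly to $(x,u)$.
This proves (R1). If $\|u\|\leq\|v\|$, take an operator $T$ on
$\ell_2(M\setminus N)$ with $\|T\|\leq1$ and $Tv=u$. The map
$h(x',v')=(x',Tv')$ shows that $(x,u)\leq(x,v)$.
\end{proof}

Thus $\OO_x(p)\cong[0,\sqrt{1-\|x\|^2}]$. In particular $p$ has type
$C_1$, and $(x,0)$ is a bottom point of its fiber. Restricting to
those $N$ which contain the supports of $x_1,\dots,x_n\in B(\kappa)$
and using Proposition~\ref{prod}, we obtain Theorem~\ref{orders}(a).

\section{Probability measures on a scattered compact space}

In this section $g:K\To L$ is a continuous surjection, $K$ is a
scattered compact space, and $f=P(g):P(K)\To P(L)$. Then $L$ is
scattered too, and all Radon measures on $K$ and $L$ are countable
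sums of atoms \cite{Ru}, so we may evaluate them on arbitrary sets.
The sets $\{\lambda:\lambda(U)>c\}$, with $U$ open, form a subbase of
$P(K)$.

\begin{thm}\label{stochastic}
For $\nu,\nu'\in f^{-1}(\mu)$ the following are equivalent.
\begin{enumerate}
\item $\nu\leq\nu'$.
\item $\nu(G)\leq\nu'(G)$ for every stable set $G\subset K$.
\item $\nu(G\cap F)\leq\nu'(G\cap F)$ for every stable set $G\subset
K$ and every fiber $F$ of $g$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $G=\operatorname{int}g^{-1}(T)$ and
$c<\nu(G)$. Then $W=\{\xi:\xi(G)>c\}$ is a neighborhood of $\nu$, so
$f^{-1}(f(W))$ is a neighborhood of $\nu'$. Each $\lambda$ in it
satisfies $\lambda(g^{-1}(T))>c$, since this number depends only on
$f(\lambda)$. Now $K\setminus g^{-1}(T)$ is dense in $K\setminus G$.
Move each atom of $\nu'$ outside $G$ to a nearby point outside
$g^{-1}(T)$. This produces measures $\lambda$ arbitrarily close to
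$\nu'$ with $\lambda(g^{-1}(T))=\nu'(G)$. Hence $\nu'(G)>c$.

(2)$\Rightarrow$(1). Let $W=\{\xi:\xi(U_i)>c_i,\ i=1,\dots,n\}$ be a
basic neighborhood of $\nu$, and choose $\eps>0$ with
$\nu(U_i)>c_i+\eps$ for all $i$. Let $\mathcal U$ be the finite
family consisting of $\emptyset$ and all unions of intersections of
the open sets $U_i$. Since $\nu(U)\leq\nu(U^*)\leq\nu'(U^*)$, the set
$$V=\{\lambda:\lambda(U^*)>\nu(U)-\eps\text{ for all }U\in\mathcal
U\}$$
is a neighborhood of $\nu'$. We show that $f(V)\subset f(W)$.

Suppose that $\lambda\in V$ and $f(\lambda)\notin f(W)$. Then the
convex set
$$\{(\xi(U_1),\dots,\xi(U_n)):\xi\in P(K),\ f(\xi)=f(\lambda)\}$$
misses the open orthant $\{z\in\mathbb R^n:z_i>c_i\text{ for all
}i\}$. Separating them, we find $a_i\geq0$ with $\sum_ia_i=1$ such
that the function $\varphi=\sum_ia_i\chi_{U_i}$ satisfies
\begin{equation}\label{separation}
\int\varphi\,d\xi\leq\sum_ia_ic_i\qquad\text{whenever }
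f(\xi)=f(\lambda).
\end{equation}
This function takes finitely many values. Form $\xi$ by moving each
atom of $\lambda$, within its own fiber of $g$, to a point where
$\varphi$ is largest on that fiber. Then $f(\xi)=f(\lambda)$. For
$\theta\in[0,1]$, the set $U=\{\varphi>\theta\}$ belongs to $\mathcal
U$, and an atom ends up in $U$ exactly when its fiber meets $U$. So
$$\xi(U)=\lambda(g^{-1}(g(U)))\geq\lambda(U^*)>\nu(U)-\eps.$$
Integration over $\theta\in[0,1]$ gives
$\int\varphi\,d\xi\geq\int\varphi\,d\nu-\eps>\sum_ia_ic_i$, contrary
to \eqref{separation}.

(2)$\Leftrightarrow$(3). Summing (3) over the fibers gives (2).
Conversely, let $F=g^{-1}(x)$ and let $H$ be an open neighborhood of
$x$. Applying (2) to the stable set $G\cap g^{-1}(H)$, we get
$$\nu(G\cap F)\leq\nu'(G\cap g^{-1}(H))\leq\nu'(G\cap
F)+\mu(H\setminus\{x\}).$$
The last term can be made arbitrarily small, by regularity.
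\end{proof}

\begin{cor}\label{sum}
If $\mu=\sum_ir_i\delta_{x_i}\in P(L)$ with distinct $x_i$ and
$r_i>0$, then $(\nu_i)\mapsto\sum_ir_i\nu_i$ is an isomorphism of
$\prod_i\FF_{\delta_{x_i}}(f)$ onto $\FF_\mu(f)$. In particular,
$\OO_\mu(f)\cong\prod_i\OO_{\delta_{x_i}}(f)$.
\end{cor}

\begin{proof}
The set $f^{-1}(\delta_{x_i})$ consists of the probabilities carried
by $g^{-1}(x_i)$, so the map is a bijection. Condition (3) for two
such sums says that (2) holds for each pair of summands.
\end{proof}

Theorem~\ref{orders}(b) follows by applying this to the spectrum of
all $P(Y)$, where $Y$ is a metrizable quotient of $K$ in which the
points $x_i$ remain distinct.

\begin{cor}\label{dirac}
Suppose that $g$ has a rank $\rho$ with values in a finite ordered
set $Q$, and put $Q_x=\rho(g^{-1}(x))$. Then taking image measures
under $\rho$ induces an isomorphism
$\OO_{\delta_x}(f)\cong\Delta(Q_x)$.
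\end{cor}

\begin{proof}
Let $F=g^{-1}(x)$. By (R2) and \eqref{points}, the trace of a stable
set on $F$ has the form $F\cap\rho^{-1}(E)$ for an up-set $E\subset
Q$. Conversely, for every up-set $E$, the set
$\rho^{-1}(E)=\bigcap_{q\notin E}\{\rho\not\leq q\}$ is stable by
(R1). So, for measures carried by $F$, condition (2) is the
stochastic order of their images. Every probability on $Q_x$ is such
an image.
\end{proof}

\section{Examples of spaces of probability measures}

It remains to exhibit ranks. The two families of quotients below are
spectra by Lemma~\ref{spectra}(b). Their powers, and the
corresponding spaces of measures, are then spectra by
Section~\ref{spectral}.

\subsection{The space $P(\sigma_n(\kappa))$}
We use the quotients $\sigma_n(N)$, $N\in\mathcal N$, of
$\sigma_n(\kappa)$. The surjections are $g:\sigma_n(M)\To\sigma_n(N)$,
$g(z)=z\cap N$. We claim that $\rho(z)=|z\setminus N|\in C_n$ is a
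rank.

The set $\{\rho\leq q\}$ is closed and contains the whole fiber over
each $x$ with $|x|\geq n-q$. Any $t$ in this set is the limit of the
points $t\cup z_j$, where the $z_j\subset N\setminus t$ are pairwise
disjoint sets of size $n-|t|$, and these points lie in such fibers.
This is (R1). For (R2), use $h(z)=(z\cap N)\cup(s\setminus N)$ on the
neighborhood $\{z:z\supset t\setminus N\}$ of $t$. It takes values in
$\sigma_n(M)$ because $\rho(s)\leq\rho(t)$.

Here $Q_x=C_{n-|x|}$, which is $C_n$ only for $x=\emptyset$. By
Corollaries~\ref{sum} and~\ref{dirac}, $P(g)$ has type $C_n$.
Restricting to those $N$ which contain a given
$x\in\sigma_n(\kappa)$, we obtain Theorem~\ref{orders}(c).

\subsection{The spaces $P(A(\kappa)^n)$ and $P([0,\tau]^n)$}
For $[0,\tau]$ we use the $\tau$-spectrum of quotients $[0,\alpha]$,
where $\alpha<\tau$ is a limit ordinal and the quotient map is
$z\mapsto\min(z,\alpha)$. For its surjection
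$g:[0,\beta]\To[0,\alpha]$, the characteristic function $\rho$ of
$(\alpha,\beta]$ is a rank with values in $C_1$. Indeed,
$\{\rho\leq0\}$ is the closure of $[0,\alpha)$, which is a union of
fibers. In (R2), either $s=t$, or $t\in(\alpha,\beta]$ and we take $h$
constantly equal to $s$ on $(\alpha,\beta]$. For
$A(\kappa)=\sigma_1(\kappa)$ we use the rank found above.

In both cases $Q_x=C_1$ for one distinguished point $x$, namely
$\alpha$ or $\emptyset$, and $Q_x=\{0\}$ for all others. So for $g^n$
and its rank $\rho^n$ we have $Q_x\cong2^k$, where $k$ is the number
of distinguished coordinates of $x$. Only one point has $k=n$. By
Corollaries~\ref{sum} and~\ref{dirac}, $P(g^n)$ has type $2^n$.
Theorem~\ref{orders}(d) follows on taking $\alpha$ above all
coordinates other than $\tau$, or $N$ containing all nonempty
coordinates. Here we use that $\omega_1$ and $\emptyset$ are the only
non-$G_\delta$-points of $[0,\omega_1]$ and $A(\kappa)$.

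Finally, each fiber of $g$ has exactly one point of rank $0$. By
Corollary~\ref{dirac}, the Dirac measure at that point is a bottom
point of its fiber under $P(g)$. By Corollary~\ref{sum}, every fiber
of $P(g)$ has a bottom point.

\begin{proof}[Proof of Theorems~\ref{classification}, \ref{roots}
and~\ref{products}]
We have found the following types of typical surjections
($\tau$-typical in the last column):
$$\begin{array}{c|c|c|c}
B(\kappa)&P(\sigma_n(\kappa))&P(A(\kappa)^n)&P([0,\tau]^n)\\ \hline
C_1&C_n&2^n&2^n
\end{array}$$
The only coincidence among the ordered sets $C_n$ and $2^m$ is
$C_1\cong2^1$. For $B(\kappa)$, $P(A(\kappa))$ and $P([0,\tau])$, all
fibers of these surjections have bottom points. The three theorems
are therefore parts (a), (b) and (c) of Theorem~\ref{abstract}.
\end{proof}

\section{Final remarks}

Theorem~\ref{stochastic} also contains the general description of the
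fibers over Dirac measures in \cite[Theorem 6.3]{AK}. For a finite
subset $Z$ of a fiber $F$ of $g$, the set denoted there by $\langle
Z\rangle$ is the intersection of $F$ with all stable sets containing
$Z$. Those stable sets are directed downwards, so a discrete measure
$\nu$ carried by $F$ satisfies
$$\nu\langle Z\rangle=\inf_{G\supset Z}\nu(G),\qquad
\nu(G)=\sup_{Z\subset G\cap F}\nu\langle Z\rangle,$$
where $G$ ranges over stable sets and $Z$ over finite sets. Hence
condition (2) is equivalent to their criterion, namely $\nu\langle
Z\rangle\leq\nu'\langle Z\rangle$ for all finite $Z\subset F$. Their
formula for the image of a neighborhood is not needed here, and we
have not reproved it.

If $g$ is open, the stable sets are just the preimages of open sets.
Theorem~\ref{stochastic} then says that all points of a fiber of
$P(g)$ are equivalent, that is, $P(g)$ is open. This is the scattered
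case of a theorem of Ditor and Eifler \cite{DE}.

\end{document}
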